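\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\KL}{\mathrm{KL}}
\begin{document}
\title{When Does the Lossy Common Information Equal Wyner's Common Information?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Liu and Chen showed that, for a positive source distribution and small distortions, the least common rate of the Gray-Wyner network at minimum total rate equals Wyner's common information. Their theorem does not locate the distortion region, or plateau, on which this holds. We determine the plateau exactly for every positive source on finite alphabets and all distortion measures allowed in their theorem. We also find its worst-case size: if all probabilities are at least $t$, then under Hamming distortion it contains a square of side $\exp(-(1+o(1))/\sqrt t)$, and the constant $1$ in the exponent is optimal. Positivity turns out to be necessary, since a single zero probability destroys the plateau. For continuous sources the theorem can fail altogether: for mixtures of Laplace variables the common rate is unbounded near zero distortion, although the common information is finite. Allowing a vanishing excess in the total rate restores the interpretation, with no condition on the support and no need for a density.
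\end{abstract}

\section{Introduction}
Let $X=(X_1,X_2)$ be a pair of dependent random variables with distribution $p$. Wyner \cite{Wyner} measured what the two have in common by
\[
C=\inf_{X_1-W-X_2}I(X;W).
\]
For finite alphabets he identified $C$ with the least common rate of the lossless Gray-Wyner network \cite{GW} when the total rate is $H(X)$. We call $W$ \emph{Wyner-optimal} if it attains the infimum.

Xu, Liu and Chen \cite{XLC} looked for an interpretation that also covers continuous sources. They studied the least common rate $C_3(D)$ when the decoders tolerate distortions $D=(D_1,D_2)$ and the total rate is the joint rate distortion function. Their main result \cite[Theorem 6]{XLC}, also presented in \cite[Section 2.5.2]{YuTan}, states that if $p$ is positive then $C_3(D)=C$ for all sufficiently small $D$. In other words, the \emph{plateau}
\[
\cQ=\{D>0:\ C_3(D')=C\ \text{ for all } 0<D'\le D\}
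\]
is nonempty. They also gave a sufficient condition, based on successive refinement, for a particular rectangle to lie in $\cQ$.

Viswanatha, Akyol and Rose \cite{VAR} characterized $C_3$ by two Markov chains and computed it for bivariate Gaussian sources. They showed that $C_3\ge C$ where the Shannon lower bound is tight, and asked when equality holds. Yu \cite{Yu} later found the whole lossy Gray-Wyner region for doubly symmetric binary and Gaussian sources. Sula and Gastpar \cite{SG} bounded the region under squared error and evaluated part of it for additive Gaussian models. These exact results concern particular sources. We know of no earlier determination of the plateau, or of its size, for a general source.

This paper strengthens the theorem of \cite{XLC} in two directions. The first concerns finite alphabets. Theorem \ref{th:size} gives an explicit rectangle in $\cQ$, of optimal worst-case size on the logarithmic scale. Theorem \ref{th:exact}, our main result, determines $\cQ$ exactly, and Corollary \ref{co:ham} makes the answer explicit for Hamming distortion. Theorem \ref{th:zero} shows that $\cQ$ is nonempty only if $p$ is positive. The main difficulty is that $C_3$ is neither monotone nor convex, so it could conceivably stay equal to $C$ through a cancellation of opposite effects. We exclude this using Ax's theorem on functional transcendence \cite{Ax}.

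The second direction concerns arbitrary alphabets. Proposition \ref{pr:lap} gives a source with a positive log-concave density for which the conclusion of \cite[Theorem 6]{XLC} is false. Theorem \ref{th:gen} supplies a replacement that holds for general sources.

Section \ref{s:old} collects the known results that we use. Sections \ref{s:fin} and \ref{s:gen} treat finite and arbitrary alphabets. Section \ref{s:ex} works out three examples, and Section \ref{s:end} concludes. The longer proofs are in the Appendix.

\emph{Notation:} Logarithms are natural, $h$ is the binary entropy function, and $\KL$ is relative entropy. Source letters are written $x=(x_1,x_2)\in\cX=\cX_1\times\cX_2$, and reproduction letters $y=(y_1,y_2)$. The marginals of $p$ are $p_1,p_2$. Distortion levels are always positive. Inequalities and logarithms of vectors are taken componentwise.

\section{Existing Results}\label{s:old}
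\subsection{The lossy Gray-Wyner network}
All random variables take values in Polish spaces. As in \cite[Theorem 6]{XLC}, the reproduction alphabet of $X_i$ is $\cX_i$, and
\[
d_i(x_i,y_i)>d_i(x_i,x_i)=0\qquad\text{for }y_i\ne x_i .
\]
Let $R(D)$, $R_{X_i}(D_i)$ and $R_{X_i|W}(D_i)$ be the joint, marginal and conditional rate distortion functions. The Gray-Wyner region \cite{GW} is the closure of the set of triples with $R_0\ge I(X;W)$ and $R_i\ge R_{X_i|W}(D_i)$, $i=1,2$, for some $W$. Following \cite{XLC,VAR}, we use this description for general alphabets too. The excess total rate of $W$ is
\[
e(W,D)=I(X;W)+R_{X_1|W}(D_1)+R_{X_2|W}(D_2)-R(D).
\]
The least common rate in the region at total rate at most $R(D)+\epsilon$ is therefore
\[
C_3(D;\epsilon)=\lim_{\eta\downarrow\epsilon}\ \inf\{I(X;W):e(W,D)\le\eta\},
\]
and $C_3(D)=C_3(D;0)\le R(D)$. If $Y_1$ and $Y_2$ are generated independently from $(X_1,W)$ and $(X_2,W)$, the chain rule gives
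\begin{equation}\label{eq:chain}
I(X;W)+I(X_1;Y_1|W)+I(X_2;Y_2|W)=I(X;W,Y)+I(Y_1;Y_2|W).
\end{equation}
In particular $e\ge0$. For finite alphabets we take $W$ to have finitely many values, each with probability $\pi_w>0$.

\begin{lemma}[{\cite[Theorem 5, Appendix B]{XLC}, \cite[Theorem 1]{VAR}}]\label{le:var}
For finite alphabets, $C_3(D)=\min\{I(X;W):e(W,D)=0\}$. Moreover, $e(W,D)=0$ if and only if some $Y$ achieving $R(D)$ satisfies $X-Y-W$ and $Y_1-W-Y_2$.
\end{lemma}
By Carath\'eodory's theorem, $|\cX|+4$ values of $W$ suffice in this minimum.

\subsection{Rate distortion functions}
Gray \cite{Gray} showed that the gaps
\begin{align*}
g(D)&=R(D)-R_{X_1}(D_1)-R_{X_2}(D_2)+I(X_1;X_2),\\
g_i(W,D_i)&=R_{X_i|W}(D_i)-R_{X_i}(D_i)+I(X_i;W)
\end{align*}
are nonnegative. When all terms are finite, adding the definitions yields
\begin{equation}\label{eq:gap}
e(W,D)=I(X_1;X_2|W)+g_1(W,D_1)+g_2(W,D_2)-g(D).
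\end{equation}
For finite alphabets, $g_i(W,D_i)=0$ if and only if $W-Y_i-X_i$ for some $Y_i$ achieving $R_{X_i}(D_i)$. This follows from the two expansions of $I(X_i;W,Y_i)$.

For $\beta\in[0,\infty)^2$ put $K_i=e^{-\beta_id_i}$ and $K=K_1\otimes K_2$. Call $(\beta,a)$ \emph{admissible} if $a\ge0$ and $\sum_xa(x)K(x,y)\le1$ for every $y$.

\begin{lemma}[\cite{Berger,Csiszar}]\label{le:dual}
For finite alphabets,
\[
R(D)=H(X)+\max_{(\beta,a)\text{ admissible}}\{E\log a(X)-\beta\cdot D\}.
\]
For a maximizing pair, every $Y$ achieving $R(D)$ has backward channel $P(X=x|Y=y)=a(x)K(x,y)$ at each $y$ of positive probability. Conversely, if $Y$ has this backward channel for an admissible pair, then $Y$ achieves $R$ at its own distortions and the pair is maximizing there. The same holds for a single source.
\end{lemma}

\subsection{Analytic sets and functions}
A set defined by finitely many real-analytic equations and inequalities is a countable union of connected analytic submanifolds \cite[Section 2]{BM}. We also need the following theorem.

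\begin{lemma}[Ax \cite{Ax}]\label{le:ax}
Let $f_1,\dots,f_n$ be complex power series in finitely many variables, without constant terms and linearly independent over $\mathbb Q$. The transcendence degree of $\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ over $\mathbb C$ is at least $n$ plus the rank of the Jacobian of $(f_1,\dots,f_n)$.
\end{lemma}

\section{The Plateau for Finite Alphabets}\label{s:fin}
In this section each alphabet is finite and has at least two letters, and both marginals are positive. Define
\[
\cP=\bigcup_{W\text{ Wyner-optimal}}\{D_1:g_1(W,D_1)=0\}\times\{D_2:g_2(W,D_2)=0\}.
\]
For a given $W$, membership involves two separate point-to-point problems and does not involve $R(D)$. The next lemma is in substance the argument of \cite[Lemmas 4 and 5]{XLC}.

\begin{lemma}\label{le:P}
$\cP=\{D:g(D)=0\text{ and }C_3(D)=C\}$. For $D\in\cP$, every $W$ attaining $C_3(D)$ is Wyner-optimal.
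\end{lemma}
\begin{IEEEproof}
If $g(D)=0$, then by (\ref{eq:gap}) the condition $e(W,D)=0$ is equivalent to $I(X_1;X_2|W)=g_1=g_2=0$. Hence $C_3(D)\ge C$, with equality exactly when $D\in\cP$, and in that case every minimizer is Wyner-optimal. Finally, if $W$ shows that $D\in\cP$, then $0\le e(W,D)=-g(D)\le0$.
\end{IEEEproof}

\subsection{The size of the plateau}
The proof of \cite[Theorem 6]{XLC} applies a result of Gray that needs the conditional distributions given $W$ to be positive. This is not checked there. We prove it in quantitative form.

\begin{lemma}\label{le:pos}
If $p\ge t>0$, then every Wyner-optimal $W$ satisfies $p(x_i|w)\ge te^{-1/\sqrt t}$ for all $i$, $x_i$ and $w$.
\end{lemma}

\begin{theorem}\label{th:size}
Let $p\ge t>0$, and let $d_i^{\min}$ be the least positive value of $d_i$. Then $D\in\cP$, and so $C_3(D)=C$, whenever
\[
D_i\le d_i^{\min}\,t^2e^{-1/\sqrt t},\qquad i=1,2.
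\]
The exponent is optimal. If $\gamma(t)$ is the supremum of the $\gamma$ such that $(\gamma,\gamma)\in\cQ$ under Hamming distortion for all sources with $p\ge t$, then
\[
\lim_{t\to0}\sqrt t\,\log\frac1{\gamma(t)}=1 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{a:size} for Lemma \ref{le:pos} and the first statement. The matching example is Proposition \ref{pr:short}.
\end{IEEEproof}

\subsection{The exact plateau}
Outside $\cP$ the equality $C_3(D)=C$ can still occur, for instance where $C_3$ rises above $C$ and later falls through it. We show that it cannot persist on a rectangle reaching the origin.

\begin{theorem}\label{th:exact}
Let $p$ be positive. Then $D\in\cQ$ if and only if $(0,D_1]\times(0,D_2]\subseteq\cP$.
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{a:rigid} and \ref{a:exact}.
\end{IEEEproof}

So throughout the plateau Gray's bound $g\ge0$ is tight, and every optimal choice of the common variable is Wyner-optimal.

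For Hamming distortion the condition becomes explicit. Let $X_1,X_2$ be dependent and let $W$ be Wyner-optimal. Call a letter $x_i$ \emph{varying} if $p(x_i|w)$ depends on $w$. Put
\[
\theta_i^W=\min\{p(x_i|w):x_i\text{ varying},\ w\text{ arbitrary}\},\qquad
D_i^W=\sum_{x_i}\min\{p_i(x_i),\theta_i^W\}-\theta_i^W .
\]
If every letter varies, then $D_i^W=(|\cX_i|-1)\min_{x_i,w}p(x_i|w)$.

\begin{corollary}\label{co:ham}
For a positive source with dependent components and Hamming distortion,
\[
\cQ=\bigcup_{W\text{ Wyner-optimal}}(0,D_1^W]\times(0,D_2^W].
\]
\end{corollary}
\begin{IEEEproof}
We use Erokhin's solution \cite{Erokhin} for $R_{X_i}$. Let $\bar\theta$ be the second largest entry of $p_i$. For $0<\theta<\bar\theta$ put
\[
m=\min\{p_i,\theta\},\qquad c=1-\sum m,\qquad e^\beta=1+c/\theta,\qquad a=e^\beta m .
\]
Then $\sum_{x_i}a(x_i)K_i(x_i,y_i)=1-c+c\,m(y_i)/\theta\le1$. The backward channel $m+c\delta_{y_i}$, with output law $(p_i-\theta)^+/c$, has the form in Lemma \ref{le:dual}. It is therefore the unique optimal test channel at distortion $\sum m-\theta$. This distortion increases from $0$ to $1-\max p_i$ as $\theta$ runs over $(0,\bar\theta)$.

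At this distortion, $g_i=0$ if and only if each $p(\cdot|w)$ equals $m+cr_w$ for a distribution $r_w$ on $\{p_i>\theta\}$. That is equivalent to $\theta\le\theta_i^W$. Since $I(X_i;W)\ge I(X_1;X_2)>0$, at least two letters vary, so $\theta_i^W<\bar\theta$. For $D_i\ge1-\max p_i$ we have $g_i\ge I(X_i;W)>0$. Thus $\cP$ is the stated union, and Theorem \ref{th:exact} gives $\cQ=\cP$.
\end{IEEEproof}

\subsection{Sources with zero probabilities}
\begin{theorem}\label{th:zero}
If $p(x)=0$ for some $x$, then $C_3(D)<C$ for all sufficiently small $D$, and $C_3(D)\to C$ as $D\to0$. Consequently $\cQ$ is nonempty if and only if $p$ is positive.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{a:zero}.
\end{IEEEproof}

\section{The Interpretation for Arbitrary Alphabets}\label{s:gen}
We now drop all assumptions on the form of $p$ and require only the following.
\begin{itemize}
\item[(A1)] For each $x_i$, if $d_i(x_i,y_i^n)\to0$ then $y_i^n\to x_i$.
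\item[(A2)] $R_{X_i}(D_i)<\infty$ for every $D_i>0$.
\end{itemize}
Both hold for all finite sources, and for all Euclidean sources of finite variance under squared error. The relaxed common information \cite{GS} is
\[
C_\epsilon=\inf\{I(X;W):I(X_1;X_2|W)\le\epsilon\}.
\]

\begin{theorem}\label{th:gen}
Under (A1) and (A2), $\lim_{D\to0}C_3(D;\epsilon)=C_\epsilon$ for every $\epsilon>0$, and
\[
\lim_{\epsilon\downarrow0}\ \lim_{D\to0}C_3(D;\epsilon)=C\le\liminf_{D\to0}C_3(D).
\]
Infinite values are allowed.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{a:gen}.
\end{IEEEproof}

By a diagonal argument, $C_3(D;\epsilon(D))\to C$ for some $\epsilon(D)\to0$. Thus $C$ is the high-resolution limit of the least common rate when the total rate is asymptotically optimal. Proposition \ref{pr:lap} shows that the excess cannot be set to zero.

\section{Examples}\label{s:ex}
\subsection{Binary random variables}
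After relabeling, a positive dependent binary source satisfies $p_{00}p_{11}>p_{01}p_{10}$.

\begin{proposition}
For such a source, let $\alpha<\alpha'$ be the roots of $z^2-(1+p_{01}-p_{10})z+p_{01}$. Then $C=H(X)-h(\alpha)-h(\alpha')$. Under Hamming distortion, $\cQ$ is exactly the square $\max\{D_1,D_2\}\le\min\{\alpha,1-\alpha'\}$.
\end{proposition}

Binary sources were studied in \cite{Wyner,Wits}, and we claim no priority for the value of $C$. We derive it because we need all the optimizers. The proof uses the concavity of entropy in the elementary symmetric polynomials; see \cite{JM}.

\begin{IEEEproof}
The quadratic is positive at $0$ and $1$. At $P(X_1=0)$ it equals $p_{01}p_{10}-p_{00}p_{11}<0$. Hence $0<\alpha<P(X_1=0)<\alpha'<1$.

Consider a product law $q$ with $u=q(X_1=0)$ and $u'=q(X_2=1)$. Then $uu'=q_{01}$ and $u+u'=1+q_{01}-q_{10}$. The identity $h(u)=\int_0^\infty\log\frac{(\tau+u)(\tau+1-u)}{\tau(\tau+1)}\,d\tau$ gives
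\[
H(q)=\int_0^\infty\log\frac{[\tau^2+(1+q_{01}-q_{10})\tau+q_{01}]\,[\tau^2+(1-q_{01}+q_{10})\tau+q_{10}]}{\tau^2(\tau+1)^2}\,d\tau .
\]
The right side is strictly concave in $(q_{01},q_{10})$. By Jensen's inequality, $X_1-W-X_2$ implies $H(X|W)\le h(\alpha)+h(\alpha')$. Equality holds exactly when every conditional law has $\{u,u'\}=\{\alpha,\alpha'\}$.

One mixture of these two product laws has the correct value of $P(X_1=0)$. It also has the correct $p_{01}$ and $p_{10}$, so it equals $p$. Every Wyner-optimal $W$ therefore uses exactly these two laws, and Corollary \ref{co:ham} applies.
\end{IEEEproof}

For the doubly symmetric source this is the square $\mathcal E_{10}$ of \cite{XLC}.

\subsection{A source with a very small plateau}
\begin{proposition}\label{pr:short}
For all small $t$ there is a source on $\{0,1,2\}\times\{0,1\}$ with $p\ge t$ such that, under Hamming distortion, every $D\in\cQ$ has $D_1\le\exp(-(1-o(1))/\sqrt t)$.
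\end{proposition}
\begin{IEEEproof}
See Appendix \ref{a:short}.
\end{IEEEproof}

\subsection{Laplace random variables}
Let $U_1,U_2$ be independent copies of a variable $U$ with density $\frac12e^{-|u|}$. Let $X=O_\varphi(U_1,U_2)$, where $O_\varphi$ is the rotation through the angle $\varphi$, and use squared error. The density of $X$ is positive, so the hypotheses of \cite[Theorem 6]{XLC} hold.

\begin{proposition}\label{pr:lap}
We have $C<\infty$. However, for all but countably many $\varphi$,
\[
C_3(\Delta,\Delta)=R(\Delta,\Delta)=2R_U(\Delta)\qquad\text{for every rational }\Delta\in(0,2).
\]
In particular, $\limsup_{D\to0}C_3(D)=\infty$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{a:lap}.
\end{IEEEproof}

At these distortions the minimum total rate can be reached only by sending everything over the common link.

\section{Conclusion}\label{s:end}
For finite alphabets, the lossy common information has a plateau at height $C$ exactly when the source is positive. We have determined that plateau and its worst-case size. For general sources, $C$ keeps its meaning once a vanishing excess rate is allowed.

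Our description of the plateau is in terms of the Wyner-optimal variables, and is not an efficient algorithm; computing $C$ is itself NP-hard \cite{BV}. We have treated only pairs of sources, and we have not determined which continuous sources have a plateau at zero excess rate.

\appendices
\section{Proofs of Lemma \ref{le:pos} and Theorem \ref{th:size}}\label{a:size}
We start from Witsenhausen's dual description of $C$ \cite{Wits}, developed further in \cite{BJLP}. For a matrix $\lambda$ and distributions $\mu,\nu$ on $\cX_1,\cX_2$, let
\[
\Phi(\mu,\nu)=\mu^\top\lambda\nu-H(\mu)-H(\nu).
\]
If $X_1-W-X_2$, with conditional laws $\mu_w\otimes\nu_w$, then
\begin{equation}\label{eq:phi}
I(X;W)=H(X)-E\lambda(X)+E\Phi(\mu_W,\nu_W).
\end{equation}
As a function of $p$, $H(X)-C$ is the concave envelope of entropy restricted to product laws. At the interior point $p$ it has a supporting linear functional $\lambda$. For this $\lambda$ we have $\Phi\ge0$ and $C=H(X)-E\lambda(X)$. So every $(\mu_w,\nu_w)$ of a Wyner-optimal $W$ is a zero of $\Phi$.

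Let $(\mu,\nu)$ be a zero. Minimizing over each argument separately gives
\begin{equation}\label{eq:gibbs}
\log\mu=H(\nu)\mathbf 1-\lambda\nu,\qquad \log\nu=H(\mu)\mathbf 1-\lambda^\top\mu .
\end{equation}
In particular $\mu$ and $\nu$ are positive. Fix $x$. The Hessian of $\Phi$ in the directions $\delta_{x_1}-\mu$ and $\delta_{x_2}-\nu$ has diagonal entries $1/\mu(x_1)-1$ and $1/\nu(x_2)-1$. By (\ref{eq:gibbs}), its off-diagonal entry is
\[
(\delta_{x_1}-\mu)^\top\lambda(\delta_{x_2}-\nu)=\lambda(x)+\log m,\qquad m=\mu(x_1)\nu(x_2).
\]
The Hessian is positive semidefinite, so $\lambda(x)\le\log(1/m)+1/\sqrt m$.

For each $x$, some value of $W$ has $m\ge p(x)\ge t$. Hence all entries of $\lambda$ are at most $\log(1/t)+1/\sqrt t$. Substituting in (\ref{eq:gibbs}) shows that every zero has $\mu,\nu\ge\delta:=te^{-1/\sqrt t}$. This proves Lemma \ref{le:pos}.

Now let $D_i\le d_i^{\min}t\delta$, and let $Y_i$ achieve $R_{X_i}(D_i)$. Then $P(Y_i\ne X_i)\le t\delta$, while $p_i\ge2t$. The backward channel $B$ is thus a square column-stochastic matrix whose diagonal entries are at least $1-\eta$, where $\eta=\delta/(2-\delta)$. Its $\ell^1$ operator distance from the identity is at most $2\eta$. Since $\delta\le1/4$, any distribution $\mu$ satisfies
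\[
\|B^{-1}\mu-\mu\|_1\le\frac{2\eta}{1-2\eta}=\frac{2\delta}{2-3\delta}\le2\delta .
\]
The vector $B^{-1}\mu-\mu$ sums to zero, so its entries are at least $-\delta$.

For a Wyner-optimal $W$, each $r_w=B^{-1}p(\cdot|w)$ is therefore a distribution. The law $\pi_wr_w(y_i)B(x_i|y_i)$ has the correct $(W,X_i)$ and $(X_i,Y_i)$ marginals, and it satisfies $W-Y_i-X_i$. So $g_i(W,D_i)=0$ for both $i$, and $D\in\cP$.

\section{A Rigidity Lemma}\label{a:rigid}
\begin{lemma}\label{le:rigid}
Let $\mathcal A\subseteq(0,\infty)^M$ be semialgebraic, let $\mathcal E\subseteq\mathbb R^M$ be a linear subspace, and put $\mathcal F=\{z\in\mathcal A:\log z\in\mathcal E\}$. Suppose that some coordinates of $z$ are labeled $\pi_w$ and $p_w(x)$, and that each $p_w$ sums to one on $\mathcal A$. Then $(p_w)_w$ takes at most countably many values on the set of maximizers of
\[
J(z)=\sum_w\pi_wH(p_w)
\]
over $\mathcal F$.
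\end{lemma}
\begin{IEEEproof}
Let $J^*$ be the maximum. Split the set of maximizers according to the signs of the polynomials defining $\mathcal A$. Each piece is a countable union of connected analytic manifolds. It suffices to show that every $p_w$ is constant along an analytic arc $z(s)$, defined on an open interval, in one piece.

Let $V\subseteq\mathbb R^{2M}$, with coordinates $(z,v)$, be the Zariski closure of the arc $(z(s),\log z(s))$. By analyticity, a polynomial either vanishes on the whole arc or vanishes only for a discrete set of $s$. In particular $V$ is irreducible. Put
\[
\Theta(z,v)=v-\log z .
\]
This map vanishes on the arc, and its differential has rational-function entries. We can therefore fix $s$ such that $P=(z(s),\log z(s))$ is a nonsingular point of $V$, and such that both $\Theta$ and $\Theta\bmod\mathcal E$ have constant rank on $V$ near $P$. Near $P$, $V$ is an analytic manifold whose dimension $k$ is the transcendence degree of its function field.

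Let $L\subseteq\mathbb R^M$ be the smallest subspace that has a rational basis and contains all the differences $\log z(s)-\log z(s')$. Put $n=\dim L$.

\emph{Step 1: $d\Theta(T_PV)=L$.} This is a geometric restatement of Ax's theorem. If $c\perp L$ is an integer vector, then $c\cdot v$ and the monomial $z^c$ are constant on the arc, and hence on $V$ near $P$. Therefore $v-v(P)\in L$ there, and $d\Theta(T_PV)\subseteq L$.

Let $\rho$ be the rank of $\Theta$ on $V$ near $P$. The set $Z=V\cap\{\Theta=0\}$ is, near $P$, a manifold of dimension $k-\rho$ containing the arc. Choose an integer basis $c_1,\dots,c_n$ of $L$, and consider the functions $f_j=c_j\cdot(v-v(P))$ on $Z$.

These functions are linearly independent over $\mathbb Q$. Indeed, a relation would give a rational $c\in L$ orthogonal to all the differences, so $L\subseteq c^\perp$ and $c=0$. They determine $v$ linearly, and $z=e^v$ on $Z$, so their Jacobian has rank $k-\rho$. Finally, $f_j$ and $e^{f_j}=z^{c_j}/z(s)^{c_j}$ are restrictions of rational functions on $V$. Lemma \ref{le:ax} gives $k\ge n+k-\rho$. Thus $\rho\ge n$, which proves the claim.

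\emph{Step 2: optimality.} Near $P$, the set $N=V\cap\{\Theta\in\mathcal E\}$ is a manifold with tangent space
\[
T_PN=\{\tau\in T_PV:d\Theta(\tau)\in\mathcal E\}.
\]
The polynomials defining $\mathcal A$ that vanish on the arc vanish on $V$, and the others keep their signs near $P$. Also $v\in\mathcal E$ on $V$. Hence $z\in\mathcal F$ at all points of $N$ near $P$.

Write $v_{w,x}$ and $\Theta_{w,x}$ for the components corresponding to $p_w(x)$. The polynomial $\sum\pi_wp_w(x)v_{w,x}$ equals $-J^*$ on the arc, and hence on $V$. On $V$ we therefore have
\[
J(z)=J^*+\sum_{w,x}\pi_wp_w(x)\Theta_{w,x}.
\]
This function has a local maximum on $N$ at $P$, where $\Theta=0$. So $\sum\pi_wp_w(x)\,d\Theta_{w,x}(\tau)=0$ for every $\tau\in T_PN$.

For any $s'$, the vector $\log z(s)-\log z(s')$ lies in $L\cap\mathcal E$. By Step 1 it equals $d\Theta(\tau)$ for some $\tau\in T_PN$. Substituting gives
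\[
\sum_w\pi_w(s)\,\KL\big(p_w(s)\,\|\,p_w(s')\big)=0 .
\]
Thus $p_w(s')=p_w(s)$ for all $w$ and $s'$.
\end{IEEEproof}

\section{Proof of Theorem \ref{th:exact}}\label{a:exact}
Sufficiency follows from Lemma \ref{le:P}. For necessity, let $D\in\cQ$ and put $\mathcal U=(0,D_1)\times(0,D_2)$.

\emph{Step 1: an invariant of the optimal test channel.} For a positive function $q$ on $\cX$, let $\chi(q)$ be the list of its cross-ratios
\[
\frac{q(x_1,x_2)\,q(x_1',x_2')}{q(x_1,x_2')\,q(x_1',x_2)} .
\]
Multiplication by a positive product function leaves $\chi$ unchanged, and $\chi(q)=\mathbf 1$ exactly when $q$ is a product.

Let $(\beta,a)$ be maximizing at $D'$ in Lemma \ref{le:dual}. Since $p>0$, we have $a>0$. For every optimal $Y$ and every $y$ of positive probability, the law $P(X=\cdot\,|Y=y)$ is positive and has cross-ratios $\chi(a)$. So $\chi(D'):=\chi(a)$ does not depend on the choices made.

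This function of $D'$ is continuous. Indeed, if $D^n\to D'$, then optimal test channels converge along a subsequence to an optimal one at $D'$. Their backward channels converge at any $y$ of positive limiting probability.

\emph{Step 2: $\chi$ takes countably many values on $\mathcal U$.} Consider tuples
\[
z=\big(K_1,K_2,a,(\pi_w,r_{1w},r_{2w},p_w)_{w=1}^{n}\big),\qquad n\le|\cX|+4 .
\]
Write $K=K_1\otimes K_2$ and $r_w=r_{1w}\otimes r_{2w}$, and impose these conditions:
\begin{enumerate}
\item $0<K_i\le1$, $a>0$, $\pi>0$, and $\pi,r_{1w},r_{2w}$ are distributions.
\item $\sum_xa(x)K(x,y)\le1$ for all $y$, with equality if some $r_w(y)>0$.
\item $p_w(x)=a(x)\sum_yK(x,y)r_w(y)$ and $\sum_w\pi_wp_w=p$.
\item $D_i(z):=\sum_{w,x,y}\pi_wr_w(y)a(x)K(x,y)d_i(x_i,y_i)<D_i$ for $i=1,2$.
\item $\log K_i$ is a scalar multiple of $d_i$ for $i=1,2$.
\end{enumerate}
The first four conditions are semialgebraic, and the last is linear in logarithms.

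Such a tuple defines a law $\pi_wr_w(y)a(x)K(x,y)$ for $(W,Y,X)$, and $D(z)\in\mathcal U$. By Lemma \ref{le:dual}, $Y$ achieves $R(D(z))$. Lemma \ref{le:var} then gives
\[
C=C_3(D(z))\le I(X;W)=H(X)-J(z).
\]
Conversely, let $D'\in\mathcal U$. By the same lemmas, a minimizer for $C_3(D')$ yields a tuple with $J(z)=H(X)-C$. This tuple maximizes $J$, and condition 3 shows that
\begin{equation}\label{eq:chi}
\chi(p_w)=\chi(a)=\chi(D').
\end{equation}
There are finitely many choices of $n$ and of the supports of the $r_{iw}$. For each choice, delete the zero coordinates and apply Lemma \ref{le:rigid}. The claim follows from (\ref{eq:chi}).

\emph{Step 3: conclusion.} A continuous map with countable range is constant on the connected set $\mathcal U$. For small $D'$, Theorem \ref{th:size} and Lemma \ref{le:P} show that the $p_w$ in (\ref{eq:chi}) are products. Hence $\chi=\mathbf 1$ throughout $\mathcal U$.

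At each $D'\in\mathcal U$ we can thus write $a=a_1\otimes a_2$. After rescaling the factors, each $(\beta_i,a_i)$ is admissible for $X_i$. Lemma \ref{le:dual} gives
\[
R_{X_1}(D_1')+R_{X_2}(D_2')\ge H(X_1)+H(X_2)+E\log a(X)-\beta\cdot D'=R(D')+I(X_1;X_2).
\]
So $g=0$ on $\mathcal U$, and by continuity on $(0,D_1]\times(0,D_2]$. Lemma \ref{le:P} places this rectangle in $\cP$.

\section{Proof of Theorem \ref{th:zero}}\label{a:zero}
Let $S$ be the support of $p$. It is not a product set, because the marginals are positive and $S\ne\cX$. It suffices to show that every sequence $D\to0$ has a subsequence on which $C_3(D)<C$. The limit then follows from Theorem \ref{th:gen}.

\emph{Step 1: the optimal reproduction.} Among the $Y$ achieving $R(D)$, choose one that minimizes $Ed_1+Ed_2$. Let $r$ be its law. Whenever $r(y)>0$, the letter $y_i$ minimizes $E[d_i(X_i,\cdot)|Y=y]$. Otherwise we could replace it, lowering the distortion without raising the rate.

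By Lemma \ref{le:dual}, the backward channel is $B(x|y)=a(x)K(x,y)$, and $a=0$ off $S$. Since $P(Y\ne X)\to0$, we have $r\to p$, and the restriction of $B$ to $S\times S$ tends to the identity. Hence $a\to1$ on $S$, and $K(x,y)\to0$ for distinct $x,y\in S$.

Pass to a subsequence on which the support of $r$ is fixed and each $\beta_i$ is bounded or tends to infinity. Let $\mathcal I=\{i:\beta_i\to\infty\}$. Distinct points of $S$ differ in a coordinate in $\mathcal I$. If $r(y)>0$, then $B(x|y)\to0$ unless $x\in S$ agrees with $y$ on $\mathcal I$. So $B(\cdot|y)$ concentrates on a single $x\in S$, and the minimizing property of $y$ forces $y=x$. Thus $r$ has support $S$. From now on $B$ is an $S\times S$ matrix. It is positive, tends to the identity, and satisfies $Br=p$.

\emph{Step 2: perturbing a Wyner-optimal variable.} Fix a Wyner-optimal $W$, with conditional laws $q_w=\mu_w\otimes\nu_w$. The support $T_w$ of $q_w$ is a product set, so it is a proper subset of $S$. Put
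\[
\ell_w=\sum_{x\in S\setminus T_w,\ y\in T_w}B(x|y)>0,\qquad \ell=\max_w\ell_w\to0 .
\]
Fix $w$. The restriction of $K$ to $T_w\times T_w$ is a tensor product $K_1'\otimes K_2'$ whose factors tend to the identity. The columns of $B$ sum to one, so $(K_1'\otimes K_2')^\top a=\mathbf 1+O(\ell)$ on $T_w$. Hence
\[
a=\bar a_1\otimes\bar a_2+O(\ell)\quad\text{on }T_w,\qquad \bar a_i=(K_i'^{\top})^{-1}\mathbf 1 .
\]
The matrices $\bar B_i=\operatorname{diag}(\bar a_i)K_i'$ have unit column sums and tend to the identity. For small $D$,
\[
r_w=(\bar B_1^{-1}\mu_w)\otimes(\bar B_2^{-1}\nu_w)
\]
is therefore a product distribution on $T_w$, and $r_w\to q_w$.

On $T_w$ we have $Br_w=q_w+O(\ell)$. Off $T_w$, the mass of $Br_w$ lies between $c\ell_w$ and $\ell_w$, for a constant $c>0$. The entries on $T_w$ contribute $H(q_w)+O(\ell)$ to its entropy. The others contribute at least $c\ell_w\log(1/\ell)$. So, for a constant $c'>0$,
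\begin{equation}\label{eq:gain}
\sum_w\pi_wH(Br_w)\ge H(X|W)+c'\ell\log(1/\ell)-O(\ell).
\end{equation}

\emph{Step 3: restoring the marginal.} Since $\sum\pi_wBr_w=p+O(\ell)$ and $B^{-1}$ is bounded, $\sum\pi_wr_w=r+O(\ell)$. As $r$ is bounded below on $S$, the vector $r-(1-A\ell)\sum\pi_wr_w$ is nonnegative for a large constant $A$. Split it into point masses. This writes $r$ as a mixture of product laws, and so defines $W'$ with $X-Y-W'$ and $Y_1-W'-Y_2$. By (\ref{eq:gain}),
\[
H(X|W')\ge(1-A\ell)\sum_w\pi_wH(Br_w)>H(X|W)
\]
for small $D$. Lemma \ref{le:var} gives $C_3(D)\le I(X;W')<C$.

\section{Proof of Theorem \ref{th:gen}}\label{a:gen}
We use a standard compactness argument.

\begin{lemma}\label{le:comp}
Let $(X,Y^n,W_n)$ be a sequence of triples in which $X\sim p$ and the laws of $Y^n$ are tight. Along a subsequence, there is a triple $(X,Y,W)$ such that $(X,Y^n)\to(X,Y)$ in law, and each of $I(X;W)$, $I(X;Y|W)$ and $I(Y_1;Y_2|W)$ is at most the lower limit of its counterpart.
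\end{lemma}
\begin{IEEEproof}
Let $Q_n$ be the conditional law of $(X,Y^n)$ given $W_n$. These random probability measures have tight means, so their laws are tight. Let $Q$ be a subsequential limit in law. Set $W=Q$ and draw $(X,Y)$ from $Q$. The three quantities are the expectations of $\KL(Q_X\|p)$, $\KL(Q\|Q_X\otimes Q_Y)$ and $\KL(Q_Y\|Q_{Y_1}\otimes Q_{Y_2})$. Each of these is nonnegative and weakly lower semicontinuous in $Q$, so the portmanteau theorem applies.
\end{IEEEproof}

If $Ed_i(X_i,Y_i^n)\to0$, then $Y_i^n\to X_i$ in probability. To see this, realize all the $Y^n$ on one probability space with the same $X$, and apply (A1) along almost surely convergent subsequences.

\emph{Lower bound.} Fix $\epsilon\ge0$. Suppose that $D^n\to0$ and $C_3(D^n;\epsilon)\to\gamma<\infty$. Choose $W_n$ with $I(X;W_n)\le\gamma+o(1)$ and $e(W_n,D^n)\le\epsilon+o(1)$. Generate $Y_i^n$ independently from $(X_i,W_n)$, achieving $R_{X_i|W_n}(D_i^n)$ to within $o(1)$.

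We have $I(X;W_n,Y^n)\ge R(D^n)$, and $R(D^n)$ is finite by (A2). So (\ref{eq:chain}) gives $I(Y_1^n;Y_2^n|W_n)\le\epsilon+o(1)$. The limit in Lemma \ref{le:comp} has $Y=X$, $I(X;W)\le\gamma$ and $I(X_1;X_2|W)\le\epsilon$. Hence
\[
\liminf_{D\to0}C_3(D;\epsilon)\ge C_\epsilon\qquad(\epsilon\ge0).
\]
The same lemma with $Y^n=X$ shows that $C_\epsilon\to C_0=C$ as $\epsilon\downarrow0$.

\emph{Upper bound.} Let $\epsilon>0$. If $I(X_1;X_2)=\infty$, then $C_\epsilon=\infty$, because $I(X_1;X_2)\le I(X;W)+I(X_1;X_2|W)$. So assume $I(X_1;X_2)<\infty$. Taking $W$ to be a fine finite quantization of $X_1$ shows that $C_\eta<\infty$ for every $\eta>0$. By time sharing, $C_\eta$ is convex in $\eta$, and so it is continuous on $(0,\infty)$.

Take any $W$ with $I(X;W)<\infty$ and $I(X_1;X_2|W)<\epsilon$. Let $Y_i$ achieve $R_{X_i}(D_i)$ to within $o(1)$, with $W-X_i-Y_i$. Then $R_{X_i|W}(D_i)\le I(X_i;Y_i)-I(Y_i;W)$, so
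\[
g_i(W,D_i)\le I(X_i;W)-I(Y_i;W)+o(1).
\]
As $D\to0$, $Y_i\to X_i$ in probability. Lower semicontinuity of mutual information gives $g_i\to0$. By (\ref{eq:gap}) and $g\ge0$, we get $e(W,D)\le\epsilon$ for all small $D$. Thus $\limsup_{D\to0}C_3(D;\epsilon)\le C_\eta$ for every $\eta<\epsilon$. Letting $\eta\uparrow\epsilon$ completes the proof.

\section{Proof of Proposition \ref{pr:short}}\label{a:short}
Choose a small $s$ with $(1-s)s^2=t$. Put $\Lambda=\log(1/s)$ and $b=(1-2s)/s$, and let $M\in[0,2\Lambda+\sqrt\Lambda]$ be a parameter. Define
\[
\mu^*=(1-2s,s,s),\qquad \nu^q=(1-q,q),\qquad \xi=(0,-b,M),\qquad \bar\xi=E_{\mu^*}\xi,
\]
\[
\lambda(x)=-\log\mu^*(x_1)-\log\nu^s(x_2)-(\xi(x_1)-\bar\xi)(x_2-s).
\]
For this $\lambda$, the function $\Phi(\cdot,\nu^q)$ of Appendix \ref{a:size} has the unique minimizer $\mu^q\propto\mu^*e^{(q-s)\xi}$. Its minimum is
\[
\phi(q)=\KL(\nu^q\|\nu^s)-\log E_{\mu^*}e^{(q-s)(\xi-\bar\xi)} .
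\]
We have $\phi(s)=\phi'(s)=0$ and $\phi''(q)=1/q+1/(1-q)-\operatorname{Var}_{\mu^q}\xi$.

For $0<q\le1/4$ and small $s$,
\[
\operatorname{Var}_{\mu^q}\xi\le\frac{sb^2e^{-b(q-s)}+sM^2e^{M/4}}{1-2s}\le e\,be^{-bq}+o(1)<\frac1q+1 .
\]
So $\phi$ is strictly convex on $[0,1/4]$, and it is positive there except at $s$.

For $q\in[1/4,1]$ we have, uniformly in $q$ and $M$,
\[
\phi(q)=q\Lambda-(Mq-\Lambda)^++O(1)\ge\min\{q,1-q\}\Lambda-\sqrt\Lambda-O(1).
\]
The minimum of $\phi$ on this interval is positive when $M=0$ and negative when $M=2\Lambda+\sqrt\Lambda$. Choose $M$ so that it is zero. Then $\Phi\ge0$, and all zeros of $\phi$ other than $s$ are $1-o(1)$. Let $q^*$ be one of them, and set
\[
p=(1-s)\,\mu^*\otimes\nu^s+s\,\mu^{q^*}\otimes\nu^{q^*}\ \ge\ t .
\]
By (\ref{eq:phi}), this mixture is Wyner-optimal, and every Wyner-optimal $W$ uses only zeros of $\Phi$. Since $p_2(1)>s$, some value of $W$ has $q=1-o(1)$. For this value,
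\[
\mu^q(1)\le\frac{s}{1-2s}e^{-b(q-s)}=e^{-(1-o(1))/\sqrt t}.
\]
As $p_1(1)\ge(1-s)s$, the letter $1$ is varying. Hence $D_1^W\le2\theta_1^W\le2\mu^q(1)$, and Corollary \ref{co:ham} finishes the proof.

\section{Proof of Proposition \ref{pr:lap}}\label{a:lap}
The density of $X$ is log-concave, with finite variance and finite differential entropy. Li and El Gamal \cite{LE} proved that $C$ exceeds $I(X_1;X_2)$ by at most $24$ bits for log-concave densities. So $C<\infty$.

\emph{Step 1: the reproduction of $U$ is discrete.} This phenomenon is due to Fix \cite{Fix} and Rose \cite{Rose}; we include the argument. Fix $\Delta\in(0,2)$, and let $-\beta<0$ be a slope of $R_U$ at $\Delta$. The continuous form of Lemma \ref{le:dual} \cite{Csiszar} states the following. The value $R_U(\Delta)$ is attained, and there is a function $a\ge0$ with
\[
F(y)=\int a(u)e^{-\beta(u-y)^2}du\le1\qquad\text{for all }y .
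\]
Moreover, every $\hat U$ attaining the minimum $R_U(\Delta)+\beta\Delta$ of $I(U;\hat U)+\beta E(U-\hat U)^2$ has backward density $a(u)e^{-\beta(u-y)^2}$.

Any such $\hat U$ lies almost surely in $T_\Delta=\{F=1\}$. The integrals of $a$ over unit intervals are bounded, so $a$ is tempered and $F$ is real-analytic. If $T_\Delta$ were uncountable, then $F\equiv1$, and Fourier transformation would show that $a$ is constant almost everywhere. The Laplace density would then be a mixture of Gaussians of one fixed variance, hence smooth, which is false. So $T_\Delta$ is countable.

\emph{Step 2: the reproduction of $X$.} Let $Y$ meet the distortions $(\Delta,\Delta)$, and put $(\hat U_1,\hat U_2)=O_\varphi^{-1}Y$. The total squared error is at most $2\Delta$. By independence of $U_1$ and $U_2$,
\[
I(X;Y)\ge\sum_jI(U_j;\hat U_j)\ge\sum_j\big[R_U(\Delta)+\beta\Delta-\beta E(U_j-\hat U_j)^2\big]\ge2R_U(\Delta).
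\]
Two independent copies of an optimal channel for $U$ attain this bound. Their errors are independent, centered and of equal variance, so rotation preserves both distortions. Thus $R(\Delta,\Delta)=2R_U(\Delta)$. For any optimal $Y$, equality holds throughout the display, so $Y\in O_\varphi(T_\Delta\times T_\Delta)$ almost surely.

Exclude the countably many $\varphi$ for which, at some rational $\Delta$, two distinct points of $O_\varphi(T_\Delta\times T_\Delta)$ share a coordinate. For the remaining $\varphi$ and rational $\Delta$, each coordinate of an optimal $Y$ determines the other.

\emph{Step 3: the common rate.} Let $D=(\Delta,\Delta)$. Take $W_n$ with $e(W_n,D)\to0$ and $I(X;W_n)\to C_3(D)$, and generate $Y^n$ as in Appendix \ref{a:gen}. The $Y^n$ are bounded in $L^2$. Lemma \ref{le:comp} and (\ref{eq:chain}) give a triple $(X,Y,W)$ meeting the distortions, with
\[
I(X;W)\le C_3(D),\qquad I(X;W,Y)+I(Y_1;Y_2|W)\le R(D).
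\]
So $Y$ is optimal and $Y_1-W-Y_2$. The discrete variables $Y_1$ and $Y_2$ determine each other, so $Y$ is a function of $W$. Hence $C_3(D)\ge I(X;Y)=R(D)$, and the reverse inequality always holds. Finally, $R_U(\Delta)\to\infty$ as $\Delta\to0$, by the Shannon lower bound.

\end{document}
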